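# Equation of state and BKT transition of the planar Bose gas at next-to-next-to-leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the classical-field theory of the dilute two-dimensional Bose gas by two orders in the coupling $\tilde g$, throughout the fluctuation region of the Berezinskii–Kosterlitz–Thouless (BKT) transition. Through relative order $\tilde g^2$, the gas is equivalent to the classical $|\psi|^4$ model plus a single operator, which no change of the classical parameters can absorb. We compute every quantum coefficient that enters the critical density, and the density and superfluid density as functions of $\mu-\mu_c$. The remaining input is classical: the known scaling functions and the response to the new operator, which we evaluate only asymptotically. All logarithms of the coupling at this order are obtained explicitly, including those in $\mu_c$. At $\tilde g=0.1$ the critical density exceeds its classical value by about 0.1%, far less than the shifts reported by functional renormalization group and complex Langevin studies.

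## I. Introduction

A planar Bose gas becomes superfluid through a BKT transition [1], at which the superfluid phase-space density jumps to 4 [2]. The transition lies in a broad region where perturbation theory fails, however weak the interaction. For $\tilde g\to0$ this region is described by a classical $|\psi|^4$ model [3]. Monte Carlo simulations of that model [4,5] gave its scaling functions and the critical point,

$$
n_c\lambda_{\rm dB}^2=\ln\frac{\xi_n}{\tilde g},\qquad \frac{\mu_c}{T}=\frac{\tilde g}{\pi}\ln\frac{\xi_\mu}{\tilde g},\qquad \xi_n=380(3),\quad \xi_\mu=13.2(4).\tag{1}
$$

Numerical studies disagree about the quantum corrections to Eq. (1). Path-integral Monte Carlo stays close to it up to strong coupling [6], while complex Langevin simulations find a critical density 4% lower at weak coupling [7]. Extending Ref. [8], Rabahi, Balog and Rançon [9] computed the equation of state and superfluid density with the functional renormalization group (FRG). Their truncations agree to a few percent, and their $n_c$ departs from Eq. (1) by about 3% at $\tilde g\simeq0.1$. An FRG with explicit vortices [10] recovers the exact jump but also rests on a truncation.

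In this work we expand systematically around the classical model, up to next-to-next-to-leading order (NNLO). The method is dimensional reduction with perturbative matching [11], which Arnold, Moore and Tomášik applied to the three-dimensional gas [12]. As in relativistic theories [13], higher-dimension operators appear at this order. We make the standard assumptions of effective field theory: short-distance modes generate local operators, and the transition point depends smoothly on their coefficients. The derivation is not a mathematical existence proof.

Section II fixes the notation. Section III derives the effective theory and Sec. IV tests it. The equation of state is obtained in Sec. V and the critical point in Sec. VI. Section VII compares with numerical work and Sec. VIII concludes.

## II. Universal thermodynamics

We consider zero-range interactions and set $\hbar=k_B=T=2m=1$. With $x=-\mu/T$ and $\rho=|\psi|^2$ in units of $\lambda_{\rm dB}^{-2}$, the action in $d=2-2\varepsilon$ dimensions is

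$$
\int_0^1\! d\tau\!\int\!\frac{d^d\mathbf r}{(4\pi)^{d/2}}\Big[\psi^*\partial_\tau\psi+|\nabla\psi|^2+x\rho+\frac{\alpha_0}{2}\rho^2\Big].\tag{2}
$$

The phase-space pressure is $\mathcal P$, the density is $\mathcal D=-\partial_x\mathcal P$, and the superfluid density $\mathcal D_s$ is the stiffness against a phase twist.

The coupling $\tilde g=\tilde g(T)$ of Ref. [9] is $m$ times the two-body T matrix at energy $-2T$. In terms of the scattering length $a_2$ and Euler's constant $\gamma$,

$$
\frac{2\pi}{\tilde g}=-\ln\Big(\tfrac12\sqrt{2ma_2^2T}\Big)-\gamma=\frac1{\alpha_0}+\frac{\Gamma(\varepsilon)}2 .\tag{3}
$$

Our expansion parameter $\alpha$ is defined by

$$
\frac1\alpha=\frac{2\pi}{\tilde g}-\frac{\ln2\pi-\gamma}{2},\qquad L=\ln\frac1\alpha .\tag{4}
$$

The classical model is

$$
\mathcal L_0=|\nabla\psi|^2+r\rho_1+\frac u2\rho_2 ,\tag{5}
$$

where $\rho_1=\rho-I$, $\rho_2=\rho^2-4I\rho+2I^2$ and $\rho_3=\rho^3-9I\rho^2+18I^2\rho-6I^3$ are Wick powers. Ordering at the scale $\nu$ means $I=\Gamma(\varepsilon)\nu^{-\varepsilon}$, and it removes all ultraviolet divergences [14]. Under $I\to I+l$, the old powers are expressed in terms of the new ones by

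$$
\rho_1\to\rho_1+l,\qquad \rho_2\to\rho_2+4l\rho_1+2l^2,\tag{6}
$$

so that $r\to r+2ul$.

Ordered at $\nu=u$, the model depends only on $t=r/u$. Write $\phi(t)=\langle\rho_1\rangle$ and $q(t)=\langle\rho_2\rangle$. The variable $X$ and the functions $\theta,g,f$ tabulated in Ref. [5] are related to these by

$$
\begin{gathered}
t=t_c-2\pi X,\qquad t_c=-2\ln(\xi_\mu/2\pi),\qquad \phi(t_c)=\ln(\xi_n/2\pi),\\
\Theta\equiv2\phi+t=2\pi\theta(X),\qquad Q\equiv2\phi^2-q=16\,g(X)^2,\qquad \mathcal D_s=4f(X).
\end{gathered}\tag{7}
$$

## III. Effective field theory implementation

### A. Power counting

We let $\alpha\to0$ at fixed $X$. Up to logarithms, $x$ and the squared momenta of the classical modes are then of order $\alpha$, while $\rho$ is of order one. The order of a term in the effective Lagrangian is therefore its number of factors $\alpha$, $x$ and $\nabla^2$. The model (5) has order one, and NNLO requires all terms through order three.

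These terms are the hard parts of the one-particle-irreducible graphs with static legs, that is, their Taylor expansions in $x$ and the external momenta [11]. Counting insertions of $x$ as vertices, we need graphs with at most three vertices. Momentum dependence is needed only for two-vertex graphs.

We do not track $x$-independent constants, which drop out of $\mathcal D$. Nor do we track the term proportional to $\alpha^3\rho$, which only translates $\mu$ and $\mu_c$ by the same amount.

### B. Hard diagrams

For $0<\tau<1$ the propagator is a sum over windings,

$$
G=\sum_{\tau'=\tau,\tau+1,\dots}\tau'^{-d/2}e^{-\mathbf r^2/4\tau'-x\tau'},\qquad \bar G(\tau)=G(1-\tau).
$$

Hard parts follow by expanding under the winding sums and continuing analytically in $d$. Define

$$
\zeta_k=\zeta(1-k-\varepsilon),\qquad I=-\zeta_0,\qquad P=-\frac{\zeta_1}{\varepsilon},\qquad \eta=\frac{\zeta_2}{1+\varepsilon}.\tag{8}
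$$

The hard tadpole is $-I$, so tadpoles Wick order each vertex at a scale $\nu\to1$. Equation (4) becomes $1/\alpha=1/\alpha_0+P$.

The static bubbles $G\bar G$ and $G^2$ are

$$
\begin{aligned}
\Pi_{\rm ph}&=\sum_{a\ge1}\int_0^a\! ds\,a^{\varepsilon-1}e^{-xa-p^2s(a-s)/a}\to\zeta_1-\zeta_2\Big(x+\frac{p^2}6\Big),\\
\Pi_{\rm pp}&=\frac12\sum_{j\in\mathbb Z}\int_{|j|}^\infty\! ds\,s^{\varepsilon-1}e^{-xs-p^2(s^2-j^2)/4s}\to P+\eta x+\frac{\zeta_2\,p^2}{2(1-\varepsilon^2)} .
\end{aligned}\tag{9}
$$

In the sunset $G^2\bar G$, the three lines have durations $a-s$, $b-s$ and $s$, with $a,b$ positive integers. With $\mathcal U=ab-s^2$ it equals

$$
\sum_{a,b\ge1}\int_0^{\min(a,b)}\!\! ds\;\mathcal U^{\varepsilon-1}e^{-x(a+b-s)-p^2s(a-s)(b-s)/\mathcal U}\to S_0-xS_1-p^2S_Z.\tag{10}
$$

Let $A(a,b)=\int ds\,\mathcal U^{\varepsilon-1}$, so that $S_0=\sum A$, and let $M=\sum(a+b)A$. We integrate by parts using $d\,\mathcal U=-2s\,ds$. The boundary terms involve $\sum(ab)^\varepsilon=\sum_{a>b}[b(a-b)]^\varepsilon=\zeta_1^2$, and those at $s=a=b$ vanish by continuation. This gives

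$$
S_1=M+\frac{\zeta_1^2}{2\varepsilon},\qquad 2S_Z=\frac{M}{1-\varepsilon}+\frac{\zeta_1^2}{\varepsilon}.\tag{11}
$$

We also need $R=\int(G*\bar G)\,G\bar G$, where $G*\bar G=(G+\bar G)/[2(p^2+x)]$. Dividing a line by $p^2+x$ integrates its duration to infinity. Hence

$$
R=-\frac1\varepsilon\sum_{a,b}\frac1b\int ds\,\mathcal U^\varepsilon=-\frac{1}{1+2\varepsilon}\Big(M+\frac{3\zeta_1^2}{2\varepsilon}\Big).\tag{12}
$$

The second equality uses $\partial_s(s\,\mathcal U^\varepsilon)=(1+2\varepsilon)\mathcal U^\varepsilon-2\varepsilon ab\,\mathcal U^{\varepsilon-1}$. Its boundary terms sum to $\zeta_1^2$ for $b<a$ and $\zeta_1^2/2$ for $a<b$. The Appendix evaluates $S_0$ and $M=-5/(18\varepsilon)+O(1)$.

In a static background, the fluctuation $\chi$ has the normal vertex $U=x+2\alpha_0\rho_1$, the anomalous vertex $B=\alpha_0\psi^2$, and the cubic vertex $\alpha_0\psi^*\chi^*\chi^2+{\rm c.c.}$ Two cubic vertices give $-\alpha_0^2\rho\int(2G^2\bar G+4G_{\rm an}G\bar G)$ to the order needed, with $G_{\rm an}=-|B|\,G*\bar G$. Collecting the graphs,

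$$
\begin{aligned}
\mathcal L={}&|\nabla\psi|^2+x\rho_1+\frac{\alpha_0}2\rho_2-\frac{\zeta_1}{2}(1-2\alpha_0\zeta_1)U^2-\frac P2(1-\alpha_0P)|B|^2\\
&+\frac{\zeta_2}{6}U^3-\frac\eta2U|B|^2+\frac{\zeta_2}{12}(\nabla U)^2-\frac{\zeta_2}{4(1-\varepsilon^2)}|\nabla B|^2\\
&-2\alpha_0^2\big(S_0\rho-S_1U\rho-S_Z|\nabla\psi|^2\big)+4\alpha_0^3R\rho^2 .
\end{aligned}\tag{13}
$$

The first line contains the bubbles and two-bubble chains. The second contains the triangles and bubble gradients, and the third the sunsets.

The other graphs have two vertices joined by four lines, or three vertices with line multiplicities $(2,2,1)$, $(3,1,1)$ or $(2,2,2)$. They contribute only to $\alpha^3\rho$ and to the field-independent term, which is fixed in Sec. III E.

### C. Renormalized operators

Consider an insertion of $(\nabla\rho)^2$ or $\rho|\nabla\psi|^2$ in the model (5), with the undifferentiated fields Wick ordered. By power counting, it diverges only when the two differentiated fields contract with each other or with the same vertex. With $k$ further lines to that vertex, and with $G_0$ the classical propagator of squared mass $\nu$, the divergent factor is

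$$
\int(\nabla G_0)^2G_0^k=\frac{I^{k+1}-\nu\int G_0^{k+2}}{k+1}=\frac{I^{k+1}}{k+1}+\text{finite}.
$$

The self-contraction combines with the mass insertion to give $-rI$. Counting the contractions, the finite operators are

$$
\begin{aligned}
\mathcal O_1&=(\nabla\rho)^2-2I|\nabla\psi|^2+2Ir\rho_1+u\big(6I\rho_2+8I^2\rho_1+\tfrac83I^3\big),\\
\mathcal O_2&=\rho|\nabla\psi|^2-I|\nabla\psi|^2+Ir\rho_1+u\big(2I\rho_2+2I^2\rho_1+\tfrac23I^3\big).
\end{aligned}\tag{14}
$$

The redefinitions $\delta\psi\propto\psi$ and $\delta\psi\propto\rho\psi$ have unit Jacobian in dimensional regularization and preserve twisted boundary conditions. They change neither $\mathcal P$ nor $\mathcal D_s$, and give the equivalences

$$
|\nabla\psi|^2\simeq-r\rho-u(\rho_2+2I\rho_1),\qquad \mathcal O_2+\tfrac12\mathcal O_1+r\rho_2+u\rho_3\simeq0 .\tag{15}
$$

All powers of $I$ cancel in the second relation, which checks Eq. (14). The combination that survives below, and its dependence on the ordering scale, are

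$$
\mathcal O=\mathcal O_2-\tfrac18\mathcal O_1,\qquad \frac{d\mathcal O}{dI}\simeq\frac32r\rho_1+2u\rho_2 .\tag{16}
$$

The derivative follows from Eq. (15) with $dr/dI=2u$, $d\rho_1/dI=-1$ and $d\rho_2/dI=-4\rho_1$.

### D. Matching the couplings

We rewrite Eq. (13) in finite operators, using Eq. (14) and

$$
\begin{gathered}
\rho_1^2=\rho_2+2I\rho_1+I^2,\qquad \rho^2=\rho_2+4I\rho_1+2I^2,\\
\rho_1^3=\rho_3+6I\rho_2+\dots,\qquad \rho_1\rho^2=\rho_3+8I\rho_2+\dots
\end{gathered}
$$

The omitted terms feed only the coefficients we do not track. The kinetic coefficient becomes $1+\alpha^2z$, where $z=2S_Z-\zeta_2I/3=-0.07148$ is finite (Appendix). The first relation in Eq. (15) removes $z$. The second turns the higher operators into

$$
\alpha^2\Big(\frac{\mathcal O_2}{12}-\frac{\mathcal O_1}{36}-\frac{\alpha\rho_3}{36}\Big)\simeq\frac{\alpha^2}{9}\mathcal O+\frac{\alpha^2x}{36}\rho_2 .
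$$

Three coefficients of order three receive several contributions:

| Origin | $\alpha^3\rho_2$ | $\alpha^2x\rho_2$ | $\alpha^2x\rho_1$ |
|---|---|---|---|
| $U^2$ term | $1+4\zeta_1^2/\varepsilon$ | $0$ | $1+2\zeta_1^2/\varepsilon$ |
| Triangles | $8(\zeta_2-\eta)I$ | $2\zeta_2-\eta/2$ | $(4\zeta_2-2\eta)I$ |
| Gradients | $O(\varepsilon)$ | $0$ | $\zeta_2I/3$ |
| Sunsets | $4(S_1+R)$ | $0$ | $2S_1$ |
| Redefinitions | $-z$ | $1/36$ | $-z$ |

Up to $O(\varepsilon)$, Eqs. (11) and (12) give

$$
S_1+R=\frac7{36}-\frac{\zeta_1^2}{\varepsilon},\qquad 2S_1=2z+\frac59-\frac{\zeta_1^2}{\varepsilon}+\frac23\zeta_2I .
$$

All poles cancel. The effective theory, ordered at $\nu=1$, is

$$
\boxed{\mathcal L_{\rm eff}=-\mathcal P_h+|\nabla\psi|^2+r\rho_1+\frac u2\rho_2+\frac{\alpha^2}{9}\mathcal O}\tag{17}
$$

with

$$
\begin{aligned}
r&=x+\alpha x+c_1\alpha^2-\tfrac1{12}\alpha x^2+c_2\alpha^2x+{\rm const}\cdot\alpha^3,\\
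u&=\alpha+2\alpha^2-\tfrac7{36}\alpha^2x+c_3\alpha^3,
\end{aligned}\tag{18}
$$

and

$$
\begin{aligned}
c_1&=-2[S_0+(P+2\zeta_1)I]=3.3743,\\
c_2&=z+\tfrac{25}{18}-\tfrac12\ln2\pi+\tfrac\gamma4-3\zeta'(-1)=1.0390,\\
c_3&=\tfrac{20}9-2z=2.3652 .
\end{aligned}\tag{19}
$$

### E. The field-independent term

We fix $\mathcal P_h$ from the second-order pressure at $x>0$, a quantity also studied by Ren [15]. With $n_0=-\ln(1-e^{-x})$,

$$
\mathcal P={\rm Li}_2(e^{-x})-\alpha n_0^2+\frac{2\alpha^2n_0^2}{e^x-1}+\frac{\alpha^2}{2}\mathcal B,\qquad \mathcal B=\sum_Nb_Ne^{-Nx}.\tag{20}
$$

Here $\mathcal B$ is the limit $\varepsilon\to0$ of $\int G^2\bar G^2-2P\,{\rm Li}_{1-\varepsilon}(e^{-x})^2$.

The four lines have durations $a-s$, $b-s$, $s$ and $N-a-b+s$. With $\bar a=N-a$ and $\bar b=N-b$, the spatial integral is $\{[a\bar ab\bar b-(ab-Ns)^2]/N\}^{\varepsilon-1}$. The $s$ integral then gives $N^{-\varepsilon}[A(ab,\bar a\bar b)+A(a\bar b,b\bar a)]$. The two terms have equal sums over $a$ and $b$, and their poles cancel against $P$. With $F_0(y)={\rm artanh}\sqrt y/\sqrt y$, this leaves

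$$
b_N=\sum_{a=1}^{N-1}\frac{\ln(8\pi a\bar a/N)}{a\bar a}+\sum_{1\le b<a<N}\frac{4}{a\bar b}F_0\Big(\frac{b\bar a}{a\bar b}\Big).\tag{21}
$$

To the same order, the theory (17) gives

$$
\mathcal P=\mathcal P_h+r\ln r-r-u\ln^2r+\frac{u^2}{r}\Big[2\ln^2r+\frac72\zeta(3)\Big]+\frac{\alpha^2}{12}r\ln^2r ,
$$

where we used $\langle\mathcal O\rangle=-\frac34r\ln^2r$ at $u=0$. Inserting Eq. (18) and comparing with Eq. (20) yields

$$
\mathcal P_h={\rm const}-\tfrac14(1+\alpha)x^2+\tfrac1{72}x^3+c_4\alpha^2x,\tag{22}
$$

together with, for $\ell=-\ln x$,

$$
\mathcal B=\frac{7\zeta(3)}x-2\ell^2-2c_1\ell+{\rm const}+x\Big[\frac29\ell^2-2(c_2-1)\ell+2c_4\Big]+\dots\tag{23}
$$

The Appendix extracts $c_4=-0.196(1)$ from Eq. (21).

## IV. Robustness of the matching

**Two-body limit.** Equation (21) gives $b_2=\ln4\pi$. The shift of the second virial coefficient is then $-\alpha+\frac12\alpha^2\ln4\pi$, in agreement with the Beth–Uhlenbeck formula.

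**Three-loop pressure.** The singular terms of Eq. (23) were fixed without using Eq. (21). They predict that $b_N$ approaches

$$
b_N^{\rm as}=7\zeta(3)-\frac{4(\ln N+\gamma)+2c_1}{N}-\frac{\frac49(\ln N+\gamma-1)-2(c_2-1)}{N^2},\tag{24}
$$

with a remainder $d_N=b_N-b_N^{\rm as}=O(N^{-3}\ln N)$. The finite sums (21) bear this out:

| $N$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $b_N$ | 0 | 2.531024 | 3.917319 | 4.746493 | 5.299666 | 5.696865 |
| $N^3d_N$ | 0.3770 | 0.3370 | 0.3122 | 0.2955 | 0.2834 | 0.2740 |

An error of 0.01 in $c_2$ would change the last row by $0.02N$.

**Superfluid side.** For $x<0$, let $\epsilon=\sqrt{E^2+x^2}-|x|$. Bogoliubov theory and Landau's formula [3] give, through order $\alpha^0$,

$$
\begin{aligned}
\mathcal P&=\frac{x^2}{2}\Big[\frac1\alpha+\frac12\ln\frac{4\pi e^{-\gamma}}{|x|}-\frac14\Big]+\int_0^\infty\!\frac{\epsilon\,dE}{e^E-1}\\
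&=\frac{x^2}{2\alpha}+\zeta(2)+|x|(\ln2|x|-1)-\frac{x^2}4+\frac{x^3}{36}+\dots,\\
\mathcal D-\mathcal D_s&=\int_0^\infty\!\frac{\epsilon\,d\epsilon}{4\sinh^2(E/2)}=1-\ln2|x|-\frac x2-\frac{x^2}{12}+\dots
\end{aligned}\tag{25}
$$

The last displayed terms come from the term $E/12$ of the Bose function. It follows that $\mathcal D_s$ has no $x^2$ term.

Now allow arbitrary terms $r_*\alpha x^2$ in $r$, $u_*\alpha^2x$ in $u$, and $h_*\alpha^2\mathcal O$ in $\mathcal L_{\rm eff}$. At tree level, $\mathcal P=\mathcal P_h+r^2/2u$ and $\mathcal D_s=-r/u+h_*\alpha^2(r/u)^2$. The classical one-loop corrections supply the logarithmic terms of Eq. (25). Three conditions follow:

- The first-order pressure (20) requires $r_*=-1/12$.
- The $x^3$ term of Eq. (25) requires $\frac1{72}+r_*-\frac12u_*=\frac1{36}$, so $u_*=-7/36$.
- The absence of an $x^2$ term in $\mathcal D_s$ requires $h_*=r_*-u_*=1/9$.

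These values agree with Sec. III. Since $h_*\ne0$, no power series $r$, $u$, $\mathcal P_h$ in $x$ and $\alpha$ can make the pure $|\psi|^4$ model correct at NNLO.

## V. Universal equation of state

We first define the response to the new operator. Add $h\mathcal O$ to $\mathcal L_0$, with both ordered at $\nu=u$. To first order in $h$, the free energy changes by $hu\,w(t)$, where $w=\langle\mathcal O\rangle/u$, and the transition moves to $r/u=t_c+h\kappa$.

We absorb this shift by writing $r/u=t+h\kappa$, so that $X=0$ remains the transition. The $r$ derivative of the free energy is then $\phi+hW$, with $W=w'+\kappa\phi'$, and the stiffness is $4f+hW_s$. The functions $W(X)$ and $W_s(X)$ are properties of the classical model and do not depend on the coupling.

Next we reorder Eq. (17) at $\nu=\alpha$, using Eq. (6) with $l=L$ and integrating Eq. (16). The couplings and the field-independent term become

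$$
\begin{aligned}
\bar u&=u-\tfrac49\alpha^3L,\\
\bar r&=r+2uL-\tfrac1{18}\alpha^2(3xL+11\alpha L^2),\\
\bar\Omega&=-\mathcal P_h+rL+uL^2-\tfrac1{12}\alpha^2xL^2 .
\end{aligned}\tag{26}
$$

Setting $x=\alpha(y-2L)$ gives

$$
\begin{aligned}
\bar u/\alpha&=1+2\alpha+\alpha^2\big(c_3-\tfrac7{36}y-\tfrac1{18}L\big),\\
\bar r/\alpha&=y+\alpha(y+2L+c_1)+\alpha^2\big[\tfrac16L^2+L\big(2c_3-2c_2-\tfrac29y\big)+c_2y-\tfrac1{12}y^2+{\rm const}\big].
\end{aligned}
$$

A last reordering at $\nu=\bar u$ gives $t+\alpha^2\kappa/9=\bar r/\bar u-2\ln(\bar u/\alpha)$. With $k=c_3-c_2-1=0.3261$, the solution is

$$
y=t+\alpha(t+4-c_1-2L)+\alpha^2\Big[-\frac{L^2}6+L\Big(\frac t6-\frac19-2k\Big)-\frac{t^2}9+\Big(k-\frac7{18}\Big)t+{\rm const}\Big].\tag{27}
$$

The density is the $x$ derivative of the free energy,

$$
\mathcal D=\partial_x\bar\Omega+\Big(\phi-\ln\frac{\bar u}{\alpha}\Big)\partial_x\bar r+\frac q2\,\partial_x\bar u+\frac{\alpha^2}9W .
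$$

From Eq. (26), $\partial_x\bar u=-\frac7{36}\alpha^2$ and

$$
\begin{aligned}
\partial_x\bar r&=1+\alpha+\alpha^2\big(c_2-\tfrac16y-\tfrac29L\big),\\
\partial_x\bar\Omega&=L+\tfrac12\alpha y+\alpha^2\big[\tfrac12y-\tfrac1{24}y^2-c_4+(c_2-1)L-\tfrac19L^2\big].
\end{aligned}
$$

Substituting Eq. (27) and writing $D_0=L+\phi$, we obtain the equation of state, parametrized by $X$ through Eq. (7):

$$
\boxed{\begin{aligned}
\frac{\mu-\mu_c}{T}&=2\pi\alpha X\Big\{1+\alpha+\alpha^2\Big[\frac L6-\frac{t+t_c}9+k-\frac7{18}\Big]\Big\},\\
\mathcal D&=D_0+\alpha\Big(\frac\Theta2-2\Big)+\alpha^2\Big[-\frac{D_0^2}9+\Big(c_2-\frac{35}{18}\Big)D_0+H+\frac W9\Big],\\
H&=\frac{43}{36}\Theta-\frac{\Theta^2}{24}+\frac{\phi^2}{12}-\frac{4\phi}{9}+\frac{7Q}{72}+2-\frac{c_1}2-c_3-c_4 .
\end{aligned}}\tag{28}
$$

The relative error is $O(\alpha^3)$ up to powers of $L$. Every term except $W$ can be evaluated from the tables of Ref. [5].

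The new functions are calculable far from the transition. For $t\to+\infty$ the model is Gaussian and $w\simeq-\frac34t\ln^2t$.

For $t\to-\infty$ the field has density $|t|$ and an amplitude mode of squared mass $2u|t|$. Its loop contributes $-\frac12ut^2(I-\ln2|t|)$ to $\langle\mathcal O\rangle$, and the counterterms of Eq. (14) cancel $I$. Thus $w\simeq\frac12t^2\ln2|t|$, while $W_s$ follows at tree level. The leading terms are

$$
\begin{aligned}
&W\simeq-\tfrac34\ln^2t-\tfrac32\ln t &&(t\to+\infty),\\
&W\simeq t\big(\ln2|t|+\tfrac12\big),\quad W_s\simeq t^2 &&(t\to-\infty).
\end{aligned}\tag{29}
$$

## VI. BKT transition and superfluid density

With the same parameter $X$, the superfluid density is

$$
\mathcal D_s=4f(X)+\frac{\alpha^2}{9}W_s(X).\tag{30}
$$

The Nelson–Kosterlitz relation [2] applies to the theory (17), so $W_s(0^+)=0$ and the jump is exactly 4.

At $X=0$, Refs. [4,5] give $\Theta=6.72(6)$, $\phi=4.102(8)$ and $g(0)\simeq1.81$, hence $H(0)\simeq9.0$. The critical density is

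$$
\mathcal D_c=D_0+1.36(3)\,\alpha+\alpha^2\Big[-\frac{D_0^2}{9}-0.9054\,D_0+9.0+\frac{W(0)}9\Big],\qquad D_0=\ln\frac{\xi_n}{2\pi\alpha}.\tag{31}
$$

The first correction contains no logarithm of the coupling, and the second starts with $-\frac19\alpha^2\ln^2\alpha$.

Equation (27) at $t=t_c$ gives, with $L_\mu=\ln(\xi_\mu/2\pi\alpha)$,

$$
\frac{\mu_c}T=2\alpha\Big\{L_\mu+\alpha(L_\mu-0.3129)+\alpha^2\Big[\frac{L_\mu^2}{12}+0.3817\,L_\mu+C\Big]\Big\}.\tag{32}
$$

The two decimals are $2-c_1/2$ and $k+1/18$. We have not computed the constant $C$, which contains $\kappa$ and the three-loop mass term.

## VII. Comparison to numerical results

The table lists the successive corrections that Eq. (31) makes to the critical density of Eq. (1).

| $\tilde g$ | Eq. (1) | First correction | Second correction |
|---|---|---|---|
| 0.1 | 8.243 | $+0.012$ | $-0.002+2.9\times10^{-5}\,W(0)$ |
| 0.3 | 7.144 | $+0.036$ | $-0.007+2.7\times10^{-4}\,W(0)$ |
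| 0.6 | 6.451 | $+0.076$ | $-0.014+1.1\times10^{-3}\,W(0)$ |

Equation (29) suggests that the responses are at most of the order of the squared quasicondensate density, $Q\simeq50$ at the transition. This is an estimate, not a bound. If it holds, then $\mathcal D_c=8.25(1)$ at $\tilde g=0.1$, with the error dominated by that of $\xi_n$.

The 3% deviation found by the FRG at this coupling [9] would require $|W(0)|$ of order $10^4$. It is therefore very unlikely to be a quantum correction of the zero-range gas. The same applies to the 4% shift of Ref. [7], obtained for $0.0125\le\tilde g\le0.1$. A small correction is consistent with the close agreement with Eq. (1) seen in Ref. [6].

The critical chemical potential is more sensitive: at $\tilde g=0.1$, Eq. (32) exceeds Eq. (1) by 2.3%. The combination $\mathcal D_c/\pi-\mu_c/(\tilde gT)$ consequently falls by 0.03. A downward shift of this quantity was observed in Ref. [9] and attributed to $n_c$; in our expansion it comes from $\mu_c$.

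Finally, the parameters $mg_0=0.11$ and $2mT/\Lambda^2=10^{-3}$ of Ref. [9] correspond to $\tilde g=0.1037$. Equation (32) then gives $\mu_c/T=0.164(1)$, to which $C$ contributes only $10^{-5}C$. This agrees with the FRG value $0.161(6)$.

## VIII. Conclusion

Through relative order $\tilde g^2$, the fluctuation region of the planar Bose gas is described by the classical theory (17). The first quantum correction only changes the parameters of the $|\psi|^4$ model, whereas the second also requires the operator $\mathcal O$. The resulting density, superfluid density and critical point are given by Eqs. (28) and (30)–(32).

The expansion does not cover arbitrarily strong coupling, and it leaves the constant $C$ and the functions $W$ and $W_s$ at finite $X$ unevaluated. One calculation in the classical model would supply these functions for all couplings at once.

## Appendix: Winding sums

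We use the generalized Euler–Maclaurin formula [16]. Suppose $\Phi$ is smooth on $(0,1)$ and has termwise differentiable expansions $\sum\beta_\sigma y^\sigma$ and $\sum\beta'_\sigma(1-y)^\sigma$ at the endpoints, with $\sigma\neq-1$. Then

$$
\sum_{b=1}^{a-1}\Phi(b/a)\sim a\int_0^1\Phi+\sum_\sigma(\beta_\sigma+\beta_\sigma')\,\zeta(-\sigma)\,a^{-\sigma}.\tag{A1}
$$

For $b\le a$ we have $A=a^{2\varepsilon-1}F_\varepsilon(b/a)$, where $F_\varepsilon(y)=\int_0^y(y-s^2)^{\varepsilon-1}ds$. Its endpoint expansions are

$$
\begin{aligned}
F_\varepsilon&=y^\varepsilon\Big[1+\frac{1-\varepsilon}3y+\dots\Big],\\
F_\varepsilon&=\frac{y^{\varepsilon-1/2}}2\Big[J-\frac{(1-y)^\varepsilon}{\varepsilon}-\frac{(1-y)^{1+\varepsilon}}{2(1+\varepsilon)}-\dots\Big],
\end{aligned}
$$

with $J=\sqrt\pi\,\Gamma(\varepsilon)/\Gamma(\varepsilon+\frac12)=1/\varepsilon+2\ln2+O(\varepsilon)$. We also need $\int_0^1F_0=2\ln2$ and $K\equiv\int_0^1(1+y)F_0=(8\ln2+1)/3$.

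**The sum $S_0$.** We have $S_0=\sum_aa^{2\varepsilon-1}\big[J/2+2\sum_{b<a}F_\varepsilon(b/a)\big]$. By Eq. (A1), the bracket behaves as $2a\int F_\varepsilon+(P+2\zeta_1)a^{-\varepsilon}$. We sum these terms with zeta functions and set $\varepsilon=0$ in the convergent remainder. This gives

$$
c_1=4\ln2-2\sum_a\frac{e_a}a,\qquad e_a=2\sum_{b<a}F_0(b/a)-4a\ln2+1+\tfrac12\ln8\pi a .\tag{A2}
$$

**The sum $M$.** We have $M=\sum_aa^{2\varepsilon}\big[J+2\sum_{b<a}(1+b/a)F_\varepsilon(b/a)\big]$. The bracket behaves as

$$
2a\!\int_0^1\!(1+y)F_\varepsilon+2\zeta_1\Big(1-\frac1\varepsilon\Big)a^{-\varepsilon}+\frac{11+\varepsilon+O(\varepsilon^2)}3\,\zeta_2\,a^{-1-\varepsilon}+\frac{\varepsilon J}{6a}.
$$

Proceeding as before,

$$
\begin{aligned}
M&=-\frac K6+2\zeta_1^2\Big(1-\frac1\varepsilon\Big)-\frac{11+\varepsilon}{3}\zeta_2I+\frac{\varepsilon J}6\zeta(1-2\varepsilon)+\sum_ae'_a+O(\varepsilon),\\
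e_a'&=2\sum_{b<a}\Big(1+\frac ba\Big)F_0(b/a)-2Ka+1+\ln8\pi a+\frac5{36a}.
\end{aligned}\tag{A3}
$$

The pole is $-5/(18\varepsilon)$, and Eq. (11) gives

$$
z=\frac7{36}-\frac{11}{18}\ln2+\frac12\ln2\pi-\frac\gamma6+4\zeta'(-1)+\sum_ae'_a .\tag{A4}
$$

The first terms of the two series are:

| $a$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| $-e_a$ | 0.160503 | 0.093617 | 0.067692 | 0.053612 |
| $-e'_a$ | 0.000391 | 0.000789 | 0.000484 | 0.000314 |

For larger $a$, further terms of Eq. (A1) give

$$
\begin{aligned}
e_a&\simeq-\frac{0.154362+\frac1{24}\ln a}{a}-\frac{0.01142}{a^2}+\frac{0.0045+0.0026\ln a}{a^3},\\
e_a'&\simeq-\frac{0.00761}{a^2}+\frac{0.0072+0.0021\ln a}{a^3}.
\end{aligned}
$$

Hence $\sum e_a/a=-0.30083$ and $\sum e'_a=-0.00338$.

**The constant $c_4$.** We expand the identity

$$
\sum_N\frac{N^{-1-\sigma}e^{-Nx}}{\Gamma(-\sigma)}=x^\sigma+\frac{\zeta(1+\sigma)-\zeta(\sigma)x}{\Gamma(-\sigma)}+O(x^2)
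$$

about $\sigma=-1,0,1$. With $\gamma_1$ the first Stieltjes constant, this gives:

| Singular term | Coefficient of $e^{-Nx}$ | Coefficient of the regular term $x$ |
|---|---|---|
| $1/x$ | $1$ | $1/12$ |
| $\ell$ | $1/N$ | $1/2$ |
| $\ell^2$ | $2(\ln N+\gamma)/N$ | $\gamma-\ln2\pi$ |
| $x\ell$ | $-1/N^2$ | $1$ |
| $x\ell^2$ | $-2(\ln N+\gamma-1)/N^2$ | $2\gamma_1+\gamma^2+\pi^2/6$ |

Applied to Eq. (23), the second column yields Eq. (24). The third yields

$$
2c_4=\frac{7\zeta(3)}{12}+2(\ln2\pi-\gamma)-c_1-2(c_2-1)+\frac29\Big(2\gamma_1+\gamma^2+\frac{\pi^2}6\Big)-\sum_NNd_N .\tag{A5}
$$

The six terms of Sec. IV contribute 0.5334 to the last sum. Extrapolating the slow drift of $N^3d_N$ gives a tail of $0.035(2)$, so $c_4=-0.196(1)$.
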